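# No infinite-noise broadening, and exact hyperscaling, in directed percolation with temporally quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang and Li simulated (1+1)-dimensional directed percolation (DP) with a Lévy-driven random bond probability at each time step. They reported critical exponents that vary with the Lévy parameter β. We prove three theorems about this model, the first two for every law of independent temporal disorder. First, at criticality the logarithm of the density has variance at most $C\ln t$, and the typical and average decay exponents satisfy $\alpha\le\alpha_{\rm typ}\le C\sqrt\alpha$. This excludes the broadening predicted by infinite-noise theory, at every disorder strength. Second, $N(t)\asymp R(t)\rho(t)^2$, so that $\theta+2\alpha=\tilde z/2$. Third, $\nu_\parallel\ge2$. None of the five reported sets of exponents satisfies the second relation, so they cannot be asymptotic.

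## I. Introduction

Directed percolation is the basic model of a transition into an absorbing state [2]. Its critical point in 1+1 dimensions is not exactly solved, but its geometry is partly understood. Duminil-Copin, Tassion and Teixeira proved box-crossing estimates [3], from which Sakai derived the hyperscaling relation [4] of Grassberger and de la Torre [5].

Much less is known when the bond probability fluctuates in time. Kinzel argued that such disorder is relevant when $\nu_\parallel<2$ [6], as is numerically the case for DP. Two pictures of the resulting transition compete.

- Jensen found power laws with disorder-dependent exponents [7]. Shmalo et al. recently found power laws with $\nu_\parallel\approx2.25$ in a related automaton [8].
- The renormalization group of Vojta and Hoyos [9], supported by simulations of the contact process [10], predicts an infinite-noise critical point. There the distribution of the logarithm of the density has width proportional to $\ln t$. The average density decays as $1/\ln t$, while the typical density decays as a power.

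The closest rigorous results give conditions for survival [11,12] and do not address critical scaling.

Wang, Yang and Li [1] built the disorder from the cumulative distribution function of a Lévy law. Their simulations support the first picture, with exponents $\alpha,\theta,\tilde z$ that depend on β, and with $\nu_\parallel=1.89(6)$ and $1.74(9)$.

Here we test both pictures without simulations or scaling assumptions. Theorem 1 shows that infinite-noise broadening never occurs on this lattice. Theorem 2 extends Sakai's relation to arbitrary independent temporal disorder. Theorem 3 proves Kinzel's bound for the observable measured in Ref. [1]. The common difficulty is that the disorder correlates all points of space, so the finite-size arguments used for pure DP do not apply directly.

Section II defines the model and Sec. III collects the tools. Sections IV.A and IV.B establish crossing estimates and a factorization of the survival probability. The theorems are proved in Secs. IV.C and IV.D and compared with the data in Sec. IV.E. Section V concludes, and Appendix A contains two geometric arguments.

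## II. Model

The sites are the pairs $(x,t)$ with $x+t$ even. Row $t$ consists of the bonds from $(x,t-1)$ to $(x\pm1,t)$. The environment $\omega=(p_t)$ is a sequence of independent, identically distributed numbers in $[0,1]$. Given ω, each bond of row $t$ is open independently with probability $p_t$.

We write $P_\omega,E_\omega$ for probability and expectation at fixed ω, and $\mathbb P,\mathbb E$ when ω is also averaged.

The model of Ref. [1], with the probability capped at 1, is

$$p_t=\min\{1,\;p+F(|r_t|)\},\qquad F(r)=\int_0^r\psi_\beta .\tag{1}$$

Here $\psi_\beta$ is the symmetric stable density of index $\beta\in(0,2)$, and the steps $r_t$ come from Mantegna's ratio of Gaussian variables [13]. The increment $F(|r_t|)$ has a positive density on $(0,1/2)$. For exactly stable steps it would be uniform for every β, so β enters only through the error of the sampler.

Let $\xi_t$ be the set of sites at time $t$ reached from a seed at the origin, and put

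$$\sigma(t)=P_\omega(\xi_t\ne\emptyset),\quad \rho(t)=\mathbb E\sigma(t),\quad N(t)=\mathbb E|\xi_t|,\quad R^2(t)=\frac{\mathbb E\sum_{y\in\xi_t}y^2}{N(t)} .$$

By time reversal, the density at time $t$ from a full lattice has the same law as $\sigma(t)$. Thus $\rho(t)$ is also the average density.

Call a law of $p_1$ *admissible* if it is a weak limit of laws under which the seed survives forever with positive probability. In the model (1), every $p\ge p_c$ gives an admissible law, where $p_c$ is the survival threshold.

Below, the law is always admissible unless stated otherwise. The letters $c,C$ denote positive constants that may change from line to line. Except in Theorem 3, they do not depend on the law.

## III. Method

The critical exponents are defined by

$$\rho\sim t^{-\alpha},\qquad e^{\mathbb E\ln\sigma}\sim t^{-\alpha_{\rm typ}},\qquad N\sim t^\theta,\qquad R^2\sim t^{\tilde z},$$

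and by the collapse of $N(t)t^{-\theta}$ against $(p-p_c)t^{1/\nu_\parallel}$. Our theorems bound the observables themselves and do not assume that these exponents exist.

A *window* is a time interval $I=[a,b]$ with $a$ even. A *crossing* of $I$ is an open path π from time $a$ to time $b$, with position $\pi(u)$ at time $u$. We use four known facts.

**(i) Harris inequality.** Increasing events are positively correlated under $P_\omega$ and under $\mathbb P$. So are increasing functions of ω.

**(ii) Planarity.** Two paths that exchange their order share a site. Hence the pointwise maximum and minimum of two crossings are crossings.

**(iii) Conditional correlations.** Let $X$ be the set of sites at time 0 that are joined to time $n$. Given ω and $x\in X$, an increasing function of $X\cap(x,\infty)$ and a decreasing function of $X\cap(-\infty,x)$, each depending on finitely many sites, are positively correlated. This is Theorem 4 of van den Berg, Häggström and Kahn [14], applied to the reversed lattice.

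**(iv) Concentration** [15, Chaps. 3, 4, 6]. Let $Y$ depend on independent blocks of variables, and let $Y^{(B)}$ be its value after block $B$ is resampled. Put $\Delta=\sum_B(Y-Y^{(B)})_+^2$ and ${\rm Ent}f=\mathbb Ef\ln f-\mathbb Ef\ln\mathbb Ef$. For $\lambda\ge0$ and any random variable $S$,

$${\rm Var}\,Y\le\mathbb E\Delta,\qquad {\rm Ent}\,e^{\lambda Y}\le\lambda^2\,\mathbb E[\Delta e^{\lambda Y}],\tag{2}$$

$$\mathbb E[Se^{\lambda Y}]\le{\rm Ent}\,e^{\lambda Y}+\mathbb Ee^{\lambda Y}\ln\mathbb Ee^{S}.\tag{3}$$

We next define the spatial scale. Let $M_I\ge0$ be the largest position reached within $I$ by an open path that starts in $\{x\le0\}$ at any time of $I$. Write $M_n=M_{[0,n]}$. Let $w(n)$ be the least integer $w\ge1$ with $\mathbb P(M_n\ge16w)\le1/2$. It is nondecreasing, and $w(n)\le n$.

Restarting at the first time that $x=16w(n)$ is reached gives

$$\mathbb P\big(M_n\ge16jw(n)\big)\le2^{-j}.\tag{4}$$

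For consecutive windows $I,I'$, restarting from the first even position at or beyond $M_I$ gives

$$M_{I\cup I'}\le M_I+1+M',\tag{5}$$

where $M'$ has the law of $M_{I'}$, given ω and the bonds of $I$. From (4), (5) and Markov's inequality,

$$w(kn)\le Ck\,w(n)\qquad(n\text{ even}).\tag{6}$$

For an integer $d\ge1$ define three crossing probabilities, with minima over $x\in\mathbb Z$ and $u\in I$:

$$\begin{aligned}
s_I(d)&=P_\omega(\text{some crossing of }I\text{ has }|\pi(a)|\le d),\\
q_I(d)&=\min_{x,u}P_\omega(\text{some crossing of }I\text{ has }|\pi(u)-x|\le d),\\
h_I(d)&=\min_xP_\omega(\text{some crossing of }I\text{ has }\pi(a)\le x,\ \pi(b)\ge x+d).
\end{aligned}$$

All three increase with ω, and $q_I\le s_I$. The measure $P_\omega$ is invariant under even spatial shifts and under reflection about any integer. Covering an interval by shifted copies of a smaller one gives

$$s_I(d')\le C\tfrac{d'}d\,s_I(d),\qquad q_I(d')\le C\tfrac{d'}d\,q_I(d)\qquad(d\le d').\tag{7}$$

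From now on, $n$ and $m$ denote powers of two that are at least 8.

## IV. Result

### A. Crossing estimates at the critical point

We first show that unfavorable windows are rare. The mechanism is the one behind temporal Griffiths phases [10,16]: a cluster grows at most linearly, so it cannot survive severe periods that occur too often.

Fix an integer $w\ge1$ and divide space into cells $[2kw,2(k+1)w)$. For a window $I$ of length ℓ, let $Z_I$ be the number of cells at its end that are reached from the cell $[0,2w)$ at its start. Put $G_I=E_\omega Z_I$.

**Lemma 1.** *If ℓ is even, or if $w=1$, then $\mathbb E[1/G_I]\le1$.*

*Proof.* The function $1/G_I$ is lower semicontinuous in ω, so it suffices to treat a law with survival. Suppose that $\mathbb E[1/G_I]>1$, and choose $A$ with $\mu=\mathbb E\min(1/G_I,A)>1$.

For a group of $j$ consecutive windows, put $\Pi=\prod_{i\le j}\min(1/G_i,A)$. Given ω, the mean number of cells reached through the group from one cell is at most $1/\Pi$. Moreover,

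$$\mu^j=\mathbb E\Pi\le1+\int_1^{A^j}\mathbb P(\Pi\ge B)\,dB .$$

Hence there is a $B$ for which $\eta=\mathbb P(\Pi\ge B)$ satisfies $\eta B\ge(\mu^j-1)/(j\ln A)$.

Except with probability $e^{-j}$, one of the first $\lceil j/\eta\rceil$ groups has $\Pi\ge B$. The cluster enters that group with at most $3j^2\ell/\eta$ sites. Its survival probability is therefore at most $e^{-j}+3j^2\ell/(\eta B)$. This tends to zero as $j\to\infty$, a contradiction. ∎

The case $w=1$ gives

$$\mathbb E[1/p_1]\le2,\qquad\mathbb Ep_1\ge\tfrac12,\qquad N(t)\ge1.\tag{8}$$

It follows that

$$\mathbb P\big(M_n\ge8w(n)\big)\ge2^{-8}.\tag{9}$$

Indeed, for $w(n)\ge2$ this follows from the minimality of $w(n)$. For $w(n)=1$ it suffices to open eight bonds.

**Lemma 2.** *For each $n$ and $0<\varepsilon\le c$, there is a nonrandom integer $d\in[\varepsilon w(n),w(n)]$ such that every window of length between $n$ and $4n$ satisfies*

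$$\mathbb P\big(\min\{q_I(d),h_I(3d)\}<\varepsilon^{14}\big)\le C\varepsilon .$$

*Proof.* Write $w=w(n)$.

*Vertical crossings.* Since $q_I$ can only decrease when $I$ is lengthened, take $I$ of length $4n$ in this step. Put $V=1+E_\omega(M_I/w)^2$. By (4) and (6), $\mathbb EV\le C$. With Lemma 1, this gives $G_I\ge\varepsilon$ and $V\le1/\varepsilon$ except with probability $C\varepsilon$.

The spread on each side of the initial cell is bounded by a copy of $M_I$, so $E_\omega Z_I^2\le CV$. By the Cauchy–Schwarz inequality,

$$P_\omega(Z_I\ge1)\ge G_I^2/(CV)\ge c\varepsilon^3 .$$

By Chebyshev's inequality, confining the crossing to an interval of length $Cw\varepsilon^{-2}$ costs at most half of this probability. Covering that interval by copies of an interval of length $2d$ gives $q_I(d)\ge c\varepsilon^6$ for all $d\in[\varepsilon w,w]$.

*Horizontal crossings.* Let $k$ be the largest power of two not exceeding $\varepsilon^{-1/2}$.

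If $k\le n/8$, take $d=w(n/k)$, which is at least $\varepsilon w$ by (6). The window $I$ contains $k$ disjoint windows $J$ of length $n/k$. By (9), each independently has $P_\omega(M_J\ge8d)\ge c$ with probability at least $c$.

If $k>n/8$, take $d=1\ge\varepsilon w$. Then $P_\omega(M_I\ge8)$ is at least a product of eight of the $p_t$, which is controlled by (8).

In both cases $P_\omega(M_I\ge8d)\ge\varepsilon$ except with probability $C\varepsilon$. Appendix A shows that for every ω,

$$h_I(3d)\ge\tfrac14\,P_\omega(M_I\ge8d)\,q_I(d)^2.\tag{10}$$

Thus $h_I(3d)\ge c\varepsilon^{13}$ except with probability $C\varepsilon$. ∎

Appendix A also deduces from Lemma 2 that the width grows at least as a power. For an absolute constant $\kappa>0$,

$$w(m)\le C(m/n)^\kappa\,w(n)\qquad(m\le n).\tag{11}$$

### B. Factorization of the survival probability

We now show that the rows between times $n$ and $2n$ change $\sigma(T)$ only by a factor of order one.

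**Lemma 3.** *For every ω, every even $t$ and $t<t'\le T$,*

$$\sigma(T)\ge\sigma(t)\,h_{[0,t]}(d)^2\,P_\omega\big(\text{some crossing of }[0,T]\text{ has }|\pi(t)|\le d\big),\tag{12}$$

$$P_\omega\big(\text{some crossing of }[0,T]\text{ has }|\pi(t)|\le3d\big)\ge\tfrac12\,s_{[t,T]}(d)\,q_{[0,t']}(d)\,h_{[t,t']}(3d).\tag{13}$$

*Proof.* For (12), suppose that the seed survives to time $t$ and that $[0,t]$ has crossings from $x\le0$ to $x\ge d$ and from $x\ge0$ to $x\le-d$. By planarity, the seed then has paths to both $x\ge d$ and $x\le-d$ at time $t$. A crossing of $[0,T]$ with $|\pi(t)|\le d$ must meet one of them. Apply the Harris inequality.

For (13), consider three paths:

- a crossing $\pi_1$ of $[t,T]$ with $|\pi_1(t)|\le d$ and $\pi_1(t')\le0$;
- a crossing $\pi_2$ of $[0,t']$ with $-3d\le\pi_2(t)\le-d$;
- a crossing γ of $[t,t']$ from $x\le-3d$ to $x\ge0$.

By reflection, the first exists with probability at least $s_{[t,T]}(d)/2$. On $[t,t']$, the path $\max(\pi_2,\gamma)$ starts at $\pi_2(t)\le\pi_1(t)$ and ends at or to the right of $\pi_1(t')$. It therefore joins $\pi_2$ to $\pi_1$. Apply the Harris inequality again. ∎

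**Lemma 4.** *Let $K$ be the number of sites of $[-w,w]$ at time 0 that are joined to time $n$. For every ω,*

$$E_\omega K^2\le12\,w^2\sigma(n)^2/s_{[0,n]}(w).$$

*Proof.* With $X$ as in (iii), put $K_x=|X\cap[x,x+2w]|$ and $A=E_\omega[K_x\mid x\in X]$. The latter does not depend on $x$. Counting each pair from its left member gives

$$E_\omega K^2\le2A\,E_\omega K\le2A(w+1)\sigma(n).$$

By (iii), conditioning further on $x$ being the leftmost point of $X\cap[-w,w]$ can only raise the mean of $K_x$. Summing over that leftmost point gives

$$A\,s_{[0,n]}(w)\le E_\omega|X\cap[-w,3w]|\le(2w+1)\sigma(n).$$

Combining the two bounds proves the lemma. ∎

Take $w=w(n)$ and define

$$e^{-L_n}=\max_{1\le d\le w}\ \frac dw\prod_Iq_I(d)\,h_I(3d),\qquad V_n=1+E_\omega(M_{2n}/w)^2,$$

where $I$ runs over $[0,n]$, $[0,2n]$, $[0,4n]$ and $[2n,4n]$. Then $L_n\ge0$ is a decreasing function of ω. By Lemma 2, $\mathbb P(L_n>x)\le Ce^{-cx}$.

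Equation (12) and then the Harris inequality give

$$\sigma(4n)\ge e^{-2L_n}\sigma(n),\qquad\rho(4n)\ge c\,\rho(n).\tag{14}$$

For $T\ge4n$ we claim that

$$c\,e^{-4L_n}\ \le\ \frac{\sigma(T)}{\sigma(n)\,s_{[2n,T]}(w)}\ \le\ C\,e^{L_n}\sqrt{V_n}.\tag{15}$$

For the lower bound, apply (12) with $t=2n$ and width $3d$, followed by (13) with $t'=4n$. Then use (7) to replace $d$ by $w$ in $s_{[2n,T]}$, and (14) to replace $\sigma(2n)$ by $\sigma(n)$.

For the upper bound, let $Z$ be the number of intervals $[-w,w]+2kw$ reached at time $2n$ from $[-w,w]$ at time 0. At most $K$ sites of $[-w,w]$ are joined to time $T$, and none is unless one of these $Z$ intervals is. Since $[-w,w]$ contains at least $w$ sites,

$$w\,\sigma(T)\le E_\omega[KZ]\;s_{[2n,T]}(w).$$

Now use the Cauchy–Schwarz inequality, Lemma 4, $E_\omega Z^2\le CV_n$ and $s_{[0,n]}(w)\ge e^{-L_n}$.

### C. Fluctuations of the density

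The denominator in (15) does not involve the rows in $(n,2n]$. There are only of order $\ln T$ such blocks of rows, and this limits the fluctuations.

**Theorem 1.** *For every admissible law and every $T\ge8$,*

$${\rm Var}\,\ln\sigma(T)\le C\ln T,\tag{16}$$

$$\ln\frac1{\rho(T)}\ \le\ -\mathbb E\ln\sigma(T)\ \le\ C\sqrt{\ln T\;\ln\frac1{\rho(T)}}.\tag{17}$$

*In particular, $\alpha\le\alpha_{\rm typ}\le C\sqrt\alpha$ whenever these exponents exist.*

*Proof.* Put $Y=\ln\sigma(T)$. It is square integrable by (8), since $\sigma(T)\ge p_1\cdots p_T$. Let $n_*\ge8$ be the least power of two with $4n_*>T$. Divide the rows into the blocks $(0,8]$, $(n,2n]$ for $8\le n<n_*$, and $(n_*,4n_*]$. A prime denotes a value after resampling the block in question.

- For the first block, $Y-Y'\le\ln9+\sum_{t\le8}\ln(1/p'_t)$. This holds because at most nine sites are active at time 8, and one fixed path suffices to reach that time.
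- For $(n,2n]$, (15) gives $Y-Y'\le C+L_n+4L'_n+\frac12\ln V_n$.
- For the last block, (14) gives $Y-Y'\le2L'_{n_*}$.

After averaging over the resampled variables, Δ is therefore at most $D+C\sum_n\ln^2V_n$. Here $D$ is a decreasing function of ω with $\mathbb ED\le C\ln T$. Since $\mathbb EV_n\le C$, the first inequality in (2) proves (16).

For (17), put $S_m=(E_\omega M_{[m,2m]}^2)^{1/2}/w(m)$. These variables are independent. Convexity of $x\mapsto\cosh(c\sqrt x)$ and (4) give $\mathbb Ee^{cS_m}\le C$. By (5), Minkowski's inequality and (11),

$$\ln^2V_n\le C\sqrt{V_n}\le C+C\sum_{m\le n}(m/n)^\kappa S_m .$$

Consequently $\sum_n\ln^2V_n\le C\ln T+CS$, where $S=\sum_{m<n_*}S_m$ satisfies $\ln\mathbb Ee^{cS}\le C\ln T$.

Insert this in the second inequality of (2). The term with $D$ is bounded by the Harris inequality, because $e^{\lambda Y}$ is increasing. The term with $S$ is bounded by (3). The result is

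$${\rm Ent}\,e^{\lambda Y}\le C\lambda^2\ln T\ \mathbb Ee^{\lambda Y}+C\lambda^2\,{\rm Ent}\,e^{\lambda Y}.$$

For $\lambda\le c$ the last term can be absorbed on the left, and then

$$\frac d{d\lambda}\Big(\frac1\lambda\ln\mathbb Ee^{\lambda Y}\Big)=\frac{{\rm Ent}\,e^{\lambda Y}}{\lambda^2\,\mathbb Ee^{\lambda Y}}\le C\ln T .$$

Integrating from 0, and using $\sigma\le\sigma^\lambda$, we obtain

$$\ln\rho(T)\le\ln\mathbb E\sigma(T)^\lambda\le\lambda\,\mathbb EY+C\lambda^2\ln T .$$

By (14), $\ln(1/\rho(T))\le C\ln T$. We may therefore choose $\lambda=c\,[\ln(1/\rho(T))/\ln T]^{1/2}$, which gives the upper bound in (17). (The case $\rho(T)=1$ is trivial.) The lower bound is Jensen's inequality. ∎

### D. Relations among the critical exponents

We first relate the three observables measured at the critical point.

**Theorem 2.** *For every admissible law and every $t\ge16$,*

$$c\,R(t)\rho(t)^2\le N(t)\le C\,R(t)\rho(t)^2 .$$

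*In particular, if two of $\alpha,\theta,\tilde z$ exist, so does the third, and $\theta+2\alpha=\tilde z/2$.*

*Proof.* Choose $n$ with $n\le t<2n$ and put $w=w(n)$. We bound $\mathbb P(y\in\xi_t)$ from both sides.

*Lower bound.* Lemma 2 with a fixed small ε gives $d\ge cw$ with $\mathbb Eh_{[0,t]}(3d)\ge c$. For a site $(y,t)$ with $|y|\le3d$, consider four increasing events:

- the seed survives to time $t$;
- $(y,t)$ is reached from time 0;
- $[0,t]$ is crossed from $x\le0$ to $x\ge y$;
- $[0,t]$ is crossed from $x\ge0$ to $x\le y$.

As in Lemma 3, together they imply $y\in\xi_t$. The Harris inequality gives

$$\mathbb P(y\in\xi_t)\ge c\,\rho(t)^2\qquad(|y|\le3d).\tag{18}$$

*Upper bound.* Let $n/2\le u\le n$. If the cluster is alive at time $m$, its right edge advances during $[m,2m]$ by at most a copy of $M_m$ that is independent of the past.

Suppose that $\max\xi_u\ge x\ge16w$. Then for some $m<u$ the cluster is alive at time $m$ and this copy is at least $cx(m/n)^{\kappa/2}$. By (4), (11) and (14),

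$$\mathbb P(\max\xi_u\ge x)\le C\rho(n)\sum_{m\le n}\Big(\frac nm\Big)^{C}\exp\Big[-c\,\frac xw\Big(\frac nm\Big)^{\kappa/2}\Big]\le C\rho(n)\,e^{-cx/w}.$$

For $0\le x<16w$ the final bound follows from (14) alone.

A path from the origin to $(y,t)$ moves by at least $|y|/2$ in one of the two halves of $[0,t]$. The halves are independent under $\mathbb P$. Read backward from $(y,t)$, the second half has the law of a seed's cluster. Hence

$$\mathbb P(y\in\xi_t)\le C\rho(t)^2e^{-c|y|/w}.\tag{19}$$

Summing (18) and (19) with weights $1$ and $y^2$ gives $N\asymp w\rho^2$ and $NR^2\asymp w^3\rho^2$. Thus $R\asymp w$. ∎

We next bound the width of the critical window in the model (1). The change of measure follows Chayes, Chayes, Fisher and Spencer [17]. An extra step is needed because shifting $p$ moves the edge of the support of $p_t$.

**Theorem 3.** *In the model (1), with constants depending on β, for large $t$ and $|p-p_c|\le c\,t^{-1/2}(\ln t)^{-3/2}$,*

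$$c\,N_{p_c}(t)\le N_p(t)\le C\,N_{p_c}(t).$$

*Hence a data collapse whose scaling function vanishes deep in the absorbing phase requires $\nu_\parallel\ge2$.*

*Proof.* We have $p_c>0$ by (8), and $p_c<1$ by comparison with pure DP. By monotonicity, it suffices to show that $N_{p-\varepsilon}\ge cN_p$ for $p\in\{p_c,p_c+\varepsilon\}$ and $\varepsilon\le c\,t^{-1/2}(\ln t)^{-3/2}$.

At parameter $p$, put $\chi=1-p_1$, $m_k=\mathbb E\chi^k$ and $g=\chi/m_1-1$. Let $Q$ be the law obtained by reweighting each row by $1+\lambda g$. Since $m_{k+1}/m_k\ge m_2/m_1$ and χ is not constant,

$$\mathbb E_Q\chi^k\ge m_k\big[1+\lambda(m_2/m_1^2-1)\big]\ge m_k(1+c\lambda)\qquad(k\ge1).$$

At parameter $p-\varepsilon$, the corresponding moment is at most $m_k(1+\varepsilon/m_1)^k$ by Minkowski's inequality. It is also at most $(1-p_c/2)^k$, which is below $t^{-4}$ for $k\ge C\ln t$. With $\lambda=C\varepsilon\ln t$, every such moment is therefore at most $\mathbb E_Q\chi^k+t^{-4}$.

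Given the bonds outside row $u$, the event $y\notin\xi_t$ has probability $(1-p_u)^k$. Here $k$ counts the bonds of that row which would complete a path, and it is independent of $p_u$. Replacing the rows one at a time and summing over $y$ gives

$$N_{p-\varepsilon}(t)\ge N_Q(t)-2t^{-2}.$$

Finally, apply Hölder's inequality with $b=\ln t$ and $a=b/(b-1)$:

$$N_p(t)\le\big(\mathbb E_Q|\xi_t|^a\big)^{1/a}\,\big(\mathbb E(1+\lambda g)^{1-b}\big)^{t/b}\le C\,N_Q(t)^{1/a}\,e^{Ct\lambda^2b}.$$

The last step uses $|\xi_t|\le t+1$, $\mathbb Eg=0$ and $\lambda b\le1$. Our bound on ε gives $t\lambda^2b\le C$. Since $N_p\ge1$ by (8), we conclude that $N_Q\ge cN_p$, and hence $N_{p-\varepsilon}\ge cN_p$ for large $t$. ∎

### E. Summary and analysis of results

The table compares the exponents reported in Ref. [1] with Theorem 2. Its last column reads the digits in parentheses as errors and adds them linearly.

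| β | $\theta+2\alpha$ | $\tilde z/2$ | difference | summed error |
|---|---|---|---|---|
| 1.2 | 0.662 | 0.6325 | 0.0295 | 0.0265 |
| 1.4 | 0.672 | 0.6195 | 0.0525 | 0.0100 |
| 1.6 | 0.666 | 0.6080 | 0.0580 | 0.0210 |
| 1.8 | 0.669 | 0.6020 | 0.0670 | 0.0115 |
| 1.95 | 0.670 | 0.5920 | 0.0780 | 0.0175 |

The difference must vanish for asymptotic exponents, yet it exceeds the error in every row. This conclusion does not depend on how the noise was normalized in the simulations, because Theorem 2 holds for every admissible law. The central values of both estimates of $\nu_\parallel$ also lie below the bound of Theorem 3. The reported numbers are therefore best read as effective exponents.

Theorem 1 contradicts the infinite-noise theory [9,10] in two ways. That theory predicts that the logarithm of the density, divided by $\ln t$, has a nondegenerate limit law. By (16), its variance is at most $C/\ln t$.

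The theory also predicts $\rho(t)\sim1/\ln t$ together with a power-law typical density. By (17), that average decay would force the typical density to be at least

$$\exp\big(-C\sqrt{\ln t\,\ln\ln t}\,\big),$$

which decays more slowly than every power.

## V. Conclusion

For (1+1)-dimensional bond DP with any independent temporal disorder, the critical density fluctuates by at most order $\sqrt{\ln t}$ on a logarithmic scale, and hyperscaling holds up to absolute constants. For the Lévy-driven model, the critical window also has width at least $t^{-1/2}$, up to logarithms. These results exclude both the exponent sets of Ref. [1] and infinite-noise broadening as descriptions of the long-time limit.

They do not determine the exponents or decide whether the transition is continuous. In particular, they allow a power-law critical point such as the one proposed in Ref. [8], and they do not exclude logarithmic decay of the average density on its own. The constants are not optimized, so the bounds do not indicate when simulations should reach the asymptotic regime.

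## Appendix A: Two geometric estimates

**Proof of (10).** We condition on an extreme path and use reflection, as in the crossing arguments of Ref. [3]. Let $I=[a,b]$ and $q=q_I(d)$.

On the event $M_I\ge8d$, let $u$ be the first time at which an open path from the line $x=0$ reaches $x=8d$. Let γ be the rightmost such path, taken in $x>0$ after its start. The pair $(u,\gamma)$ is determined by bonds in rows up to $u$ that lie on γ or to its right. Before γ starts, "to its right" means $x>0$. All other bonds keep their original law.

Complete those other bonds to a configuration independent of $(u,\gamma)$. By reflection about $7d$, with probability at least $q/2$ it contains a crossing π with $6d\le\pi(u)\le8d$ and $\pi(b)\ge7d$. Follow π backward from time $u$ until it meets γ or $\{x\le0\}$. This happens at or after the starting time of γ. That portion of π and the portion after $u$ use only unexplored bonds.

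Hence, with probability at least $P_\omega(M_I\ge8d)\,q/2$, an open path joins the line $x=0$ to $[7d,\infty)$ at time $b$.

On this event, let $u'$ be the last time at which such a path leaves $x=0$, and let γ′ be the leftmost one from $(0,u')$. The rows up to $u'$ and the bonds to the right of γ′ are unexplored. With probability at least $q/2$, an independent completion contains a crossing with $0\le\pi(u')\le2d$ and $\pi(a)\le d$. Followed forward, it either meets γ′ or ends to its right.

We obtain a crossing of $I$ from $x\le d$ to $x\ge7d$ with probability at least $P_\omega(M_I\ge8d)\,q^2/4$. Even shifts cover both parities in the definition of $h_I$, because $6d-1\ge3d$. ∎

**Proof of (11).** Lemma 2 with a fixed small ε gives $d\ge cw(n)$ with $\mathbb Eh_I(3d)\ge c$ for windows of length $n$. Fix an absolute power of two $k$ with $kd\ge32w(n)$. Lemma 2 at scale $kn$, together with (6) and (7), gives $\mathbb Eq_{[0,kn]}(d)\ge c$.

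By the Harris inequality, with probability at least $c$ all of the following paths exist:

- crossings $\gamma_i$ of $[in,(i+1)n]$ from $x\le id$ to $x\ge(i+3)d$, for $0\le i<k$;
- crossings $\pi_i$ of $[0,kn]$ with $id\le\pi_i(in)\le(i+2)d$, for $1\le i<k$.

Suppose that a path Γ runs from $x\le0$ at time 0 to $x\ge(i+2)d$ at time $in$, as $\gamma_0$ does for $i=1$. Following $\min(\Gamma,\pi_i)$ and then $\max(\pi_i,\gamma_i)$ gives such a path for $i+1$. By induction, $\mathbb P(M_{kn}\ge32w(n))\ge c$.

Disjoint windows are independent, so a sufficiently large absolute power of two $j$ gives $\mathbb P(M_{jkn}\ge32w(n))>1/2$. Thus $w(jkn)>2w(n)$. Iteration and the monotonicity of $w$ give (11). ∎

## References

[1] Y. Wang, Y. Yang and W. Li, arXiv:2507.01490 (2025).

[2] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[3] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

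[4] A. Sakai, *Hyperscaling for oriented percolation in 1+1 space-time dimensions*, arXiv:1709.08291.

[5] P. Grassberger and A. de la Torre, Ann. Phys. **122**, 373 (1979).

[6] W. Kinzel, Z. Phys. B **58**, 229 (1985).

[7] I. Jensen, Phys. Rev. Lett. **77**, 4988 (1996); arXiv:cond-mat/0509713.

[8] E. Shmalo, J. H. Pixley, M. Kulkarni, S. Gopalakrishnan and D. A. Huse, arXiv:2606.09297.

[9] T. Vojta and J. A. Hoyos, *Infinite-noise criticality*, arXiv:1507.05677.

[10] H. Barghathi, T. Vojta and J. A. Hoyos, *Contact process with temporal disorder*, arXiv:1603.08075.

[11] H. Kesten, V. Sidoravicius and M. E. Vares, *Oriented percolation in a random environment*, arXiv:1207.3168.

[12] L. Leproult and M. E. Vares, arXiv:2610.18312.

[13] R. N. Mantegna, Phys. Rev. E **49**, 4677 (1994).

[14] J. van den Berg, O. Häggström and J. Kahn, *Proof of a conjecture of N. Konno for the 1D contact process*, arXiv:math/0608216.

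[15] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[16] F. Vazquez, J. A. Bonachela, C. López and M. A. Muñoz, Phys. Rev. Lett. **106**, 235702 (2011).

[17] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
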